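\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}{\mathfrak p}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\title{An elementary computation of the Bernstein--Sato polynomials of Pfaffian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Chen and Zuo for the
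Bernstein--Sato polynomial of a generic Pfaffian ideal. It covers all
roots, all multiplicities, and both maximal cases. The upper bound comes
from an identity between first-order differential operators. The integral
multiplicities are reduced to the Pfaffian hypersurface by integrating out
one column at a time. A Koszul homotopy excludes repeated nonintegral
roots, and transposing the functional equation shows that every predicted
root occurs.

Keywords. Bernstein--Sato polynomial, Pfaffian ideal, Gaussian integral, Koszul complex.

MSC(2020). 14F10, 14M12, 32C38.
\end{abstract}

\begingroup\small
\tableofcontents
\endgroup

\section{Introduction}\label{sec:intro}
Budur, Musta\c t\u a, and Saito \cite{BMS} attached a Bernstein--Sato
polynomial to every nonzero ideal on a smooth complex variety. Its roots
reflect the jumping numbers and the monodromy of the ideal, but there are
few families in which the polynomial is known in full. Generic Pfaffian
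ideals have recently become one of them. The purpose of this paper is to
obtain their polynomials directly from the definition, by elementary means.

Let $\pr_r$ be the ideal of $2r\times2r$ Pfaffians of a generic alternating
$N\times N$ matrix over $\C$, and let $b_{N,r}(s)$ be its monic, unshifted
Bernstein--Sato polynomial. Throughout,
\[
 m=\lfloor N/2\rfloor,\qquad \epsilon=N-2m,\qquad
 \nu_i=\binom{N-2i}{2},\qquad 1\le r\le m .
\]
In particular $\nu_0$ is the number of variables.

The case $N=2r$ is classical and is governed by a Cayley identity
\cite{CSS}. The case $N=2r+1$ is due to L\H orincz, Raicu, Walther, and
Weyman \cite[Theorem~3.9]{LRWW}. Chen and Zuo \cite{CZ} settled all the
remaining cases, and theirs is the only proof of the general formula that
we know. They also deduce from it the strong motivic monodromy conjecture
for $\pr_r$ and a sharp bound on the multiplicities. We do not repeat
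those deductions.

Call a pair of integers $(i,u)$ a \emph{label} if $0\le i<r$ and
$0\le u<r-i$. Its \emph{value} is $(\nu_i+u)/(r-i)$. Let $R_{N,r}$ be the
set of all values.

\begin{maintheorem}[Chen--Zuo \cite{CZ}]\label{thm:main}
Suppose $r<m$. The set of roots of $b_{N,r}(s)$ is $-R_{N,r}$. For
$\rho\in R_{N,r}$, the multiplicity of $-\rho$ is the number of labels of
value $\rho$ when $\rho\in\Z$, and is one when $\rho\notin\Z$. That is,
\begin{equation}\label{eq:main}
 b_{N,r}(s)=\prod_{i=0}^{r-1}\Bigl(s+\Bigl\lceil\frac{\nu_i}{r-i}\Bigr\rceil\Bigr)
 \prod_{\rho\in R_{N,r}\setminus\Z}(s+\rho).
\end{equation}
In the maximal case $r=m$,
\begin{equation}\label{eq:maximal}
 b_{N,m}(s)=\prod_{j=0}^{m-1}(s+2j+1+2\epsilon).
\end{equation}
\end{maintheorem}

We keep the division of the problem into four assertions made in \cite{CZ},
and replace the main argument for each.
\begin{enumerate}
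\item \emph{The polynomial divides the product over all labels.}
We use the bordering operators and graph relations of \cite[Section~3]{CZ}.
The first-order identity \eqref{eq:key} takes the place of the Fourier
transform and the skew Capelli recursion.
\item \emph{There are at least $r$ integral roots, counted with multiplicity.}
As in \cite[Section~4]{CZ}, we exhibit a pole of order $r$. There it is
computed from a radial Jacobian, the Morris constant-term identity, and an
iterated residue. Here it is carried from size $N-1$ to size $N$ by
integration by parts in one variable. This also settles both maximal cases.
\item \emph{Nonintegral roots are simple.}
The two proofs in \cite{CZ} use, respectively, the Howe--Umeda and
Bernstein--Gelfand theorems, and nearby cycles together with an orbit
classification. From the second we borrow the idea of rescaling a linear
factor of an exterior form. We apply it in a Koszul complex and need none
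of those tools.
\item \emph{Every value gives a root when $r<m$.}
This is an instance of the criterion \cite[Theorem~3.6]{CZanalytic}, which
was proved by constructing solutions of a system of differential equations.
We obtain it by transposing the functional equation.
\end{enumerate}
The only results on Bernstein--Sato polynomials that we assume are their
existence and their independence of generators. The other ingredients are
textbook facts, such as the Nullstellensatz and the structure of
finite-dimensional $\mathfrak{sl}_2$-modules. Every statement shared with
\cite{CZ} is proved below.

Section~\ref{sec:prelim} collects the Pfaffian identities, the functional
equation, and the rank slice. Sections~\ref{sec:upper}--\ref{sec:roots}
prove the four assertions in the order listed and are independent of one
another. Theorem~\ref{thm:main} is assembled in Section~\ref{subsec:end}.

\section{Preliminaries}\label{sec:prelim}
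\subsection{Pfaffians and their products}
Put $S=\C[x_{ab}:1\le a<b\le N]$, with $x_{ba}=-x_{ab}$ and $x_{aa}=0$.
Write $\partial_{ab}=\partial/\partial x_{ab}$ and
$E=\sum_{a<b}x_{ab}\partial_{ab}$. Let $e_1,\dots,e_N$ be a basis of $\C^N$.
We work in $S\otimes\bigwedge\C^N$ and usually omit wedge signs. The
Pfaffians are defined by
\[
 \omega=\sum_{a<b}x_{ab}e_ae_b,\qquad \exp\omega=\sum_{|I|\ \mathrm{even}}\Pf_I\,e_I ,
\]
and $\Pf_I$ is extended to ordered lists $I$ as an alternating function of
the indices. Let $P_i$ be the $\C$-span of the Pfaffians of degree $i$,
those with $|I|=2i$. Thus $P_0=\C$, $P_i=0$ for $i>m$, and $\pr_r=SP_r$.

Let $\iota_a$ be contraction with the $a$th dual basis vector, and put
$v_a=\iota_a\omega=\sum_cx_{ac}e_c$. Define a derivation $R_{ab}$ of $S$ by
$R_{ab}\omega=v_av_b$. Explicitly,
\begin{equation}\label{eq:symmetry}
 R_{ab}(x_{cd})=x_{ac}x_{bd}-x_{ad}x_{bc}=R_{cd}(x_{ab}).
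\end{equation}
Comparing coefficients of $e_I$ in
$\iota_b\iota_a\exp\omega=(x_{ab}-v_av_b)\exp\omega$ gives
\begin{equation}\label{eq:border}
 \Pf_{abI}=x_{ab}\Pf_I-R_{ab}(\Pf_I).
\end{equation}

The following inclusion is part of the description of powers of Pfaffian
ideals by Abeasis and Del Fra \cite{ADF}; see also \cite[Lemma~3.1]{CZ}.
We prove it with the $\mathfrak{sl}_2$-action familiar from skew Howe duality.

\begin{lemma}\label{lem:balance}
If $i_1,\dots,i_n\ge0$ have sum $rn$, then
$P_{i_1}\cdots P_{i_n}\subseteq P_r^{\,n}$.
\end{lemma}
\begin{proof}
It suffices to show $P_iP_j\subseteq P_{i+1}P_{j-1}$ for $i<j$, and to apply
this repeatedly to two factors with $i<r<j$. Take a second copy of $\C^N$,
with basis $e_a'$ and two-form $\omega'=\sum_{a<b}x_{ab}e_a'e_b'$. On
$\bigwedge(\C^N\oplus\C^N)$ consider the even derivations
\[
 T_+:\ e_a'\mapsto e_a,\ e_a\mapsto0,\qquad
 T_-:\ e_a\mapsto e_a',\ e_a'\mapsto0 .
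\]
They generate an action of $\mathfrak{sl}_2$ in which bidegree $(2i,2j)$ has
weight $2i-2j<0$, so $T_+$ is injective in that bidegree. Since
$T_+\omega'=T_-\omega$ and $T_+\omega=T_-\omega'=0$,
\[
 (i+1)\,T_+\bigl(\omega^i(\omega')^j\bigr)
 =j\,T_-\bigl(\omega^{i+1}(\omega')^{j-1}\bigr).
\]
A left inverse of $T_+$ therefore expresses the coefficients of
$\omega^i(\omega')^j$, which span $P_iP_j$, as $\C$-linear combinations of
those of $\omega^{i+1}(\omega')^{j-1}$.
\end{proof}

\subsection{The graph module and the functional equation}
The letter $J$ always denotes a subset of $\{1,\dots,N\}$ of size $2r$, and
$f_J=\Pf_J$. Let $\D_X$ be the Weyl algebra in the $x_{ab}$, and let $\D$ be
the Weyl algebra in the $x_{ab}$ and new variables $t_J$. We write the graph
module of $f=(f_J)$ in the form
\[
 M=S[y]\,\delta,\qquad \delta=\exp g,\qquad g=\sum_Jy_Jf_J .
\]
Here $\D_X$ acts in the usual way, $t_J$ acts as $\partial/\partial y_J$,
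and $\partial_{t_J}$ acts as $-y_J$. Set
\[
 s=-\sum_J\partial_{t_J}t_J=\sum_Jy_J\frac{\partial}{\partial y_J}.
\]
Then $s$ commutes with $\D_X$, and $t_J\delta=f_J\delta$, $s\delta=g\delta$,
$E\delta=rs\delta$. The module $M$ is graded by the eigenvalues of $E-rs$,
which we call \emph{weights}. The weights of
$x_{ab},\partial_{ab},y_J,\delta$ are $1,-1,-r,0$.

The \emph{$t$-degree} on $\D$ is the grading in which $t_J$,
$\partial_{t_J}$, and $\D_X$ have degrees $1$, $-1$, and $0$. Let $U^n$ be
spanned by the elements $A\delta$ with $A$ of $t$-degree at least $n$. It is
a $\D_X[s]$-module, and
\begin{equation}\label{eq:Un}
 U^n=\sum_{|\beta|=|\alpha|+n}\D_X\,y^\alpha f^\beta\delta\qquad(n\ge0).
\end{equation}
By definition, $b_{N,r}$ is the monic generator of the ideal
$\{B\in\C[s]:B(s)\delta\in U^1\}$. The same definition applies to generators
of any nonzero ideal on a smooth affine variety. The resulting polynomial
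exists and depends only on the ideal \cite[Section~2.4 and Theorem~2.5]{BMS}.
For the unit ideal we put $b_{N,0}=1$.

\begin{lemma}[Functional equation]\label{lem:equation}
For each $n\ge1$ there are finitely many operators $A_{\alpha\beta}\in\D_X$
of weight $-rn$, indexed by pairs with $|\beta|=|\alpha|+n$, such that
\begin{equation}\label{eq:equation}
 \prod_{j=0}^{n-1}b_{N,r}(\lambda+j)\cdot\Phi(f)
 =\sum_{\alpha,\beta}A_{\alpha\beta}\bigl(f^\beta\,(\partial_t^\alpha\Phi)(f)\bigr)
\end{equation}
near $x^0$, whenever $\lambda\in\C$ and $\Phi(t)$ is a holomorphic germ at
$f(x^0)$ with $\sum_Jt_J\partial_{t_J}\Phi=\lambda\Phi$.
\end{lemma}
\begin{proof}
If $A$ has $t$-degree $j$, then $(s+j)A=As$, and so
$b_{N,r}(s+j)A\delta=A\,b_{N,r}(s)\delta\in U^{j+1}$. Hence
$b_{N,r}(s+j)U^j\subseteq U^{j+1}$. By \eqref{eq:Un},
\[
 \prod_{j=0}^{n-1}b_{N,r}(s+j)\,\delta
 =\sum_{|\beta|=|\alpha|+n}A_{\alpha\beta}\,y^\alpha f^\beta\delta .
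\]
The left side has weight zero, so we may keep only the part of weight $-rn$
of each $A_{\alpha\beta}$. Now apply the map
$hy^\alpha\delta\mapsto h\,(\partial_t^\alpha\Phi)(f)$, for $h\in S$. It is
$\D_X$-linear by the chain rule. It turns $s$ into $\lambda$, because
$s(hy^\alpha\delta)=(|\alpha|+g)hy^\alpha\delta$ and $\partial_t^\alpha\Phi$
is homogeneous of degree $\lambda-|\alpha|$.
\end{proof}

\subsection{The rank slice}
This reduction is standard; compare \cite[Section~2]{LRWW} and
\cite[Lemma~6.3]{CZ}.

\begin{lemma}\label{lem:slice}
The polynomial $b_{N-2,r-1}$ divides $b_{N,r}$, and a power of each $x_{ab}$
sends $b_{N-2,r-1}(s)\delta$ into $U^1$.
\end{lemma}
\begin{proof}
Restricting to the open set $x_{ab}\ne0$ replaces $U^1$ by its localization.
So both claims follow if the Bernstein--Sato polynomial of $\pr_r$ on this
set is $b_{N-2,r-1}$. By symmetry take $(a,b)=(1,2)$. By \eqref{eq:border},
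\[
 \omega=\frac{v_1v_2}{x_{12}}+\tilde\omega,\qquad
 \tilde\omega=\sum_{2<c<d}\tilde x_{cd}\,e_ce_d,\qquad
 \tilde x_{cd}=\frac{\Pf_{12cd}}{x_{12}} .
\]
The $\tilde x_{cd}$ and the variables in the first two rows are coordinates
on the open set, and $v_1,v_2,e_3,\dots,e_N$ is a basis over
$S[x_{12}^{-1}]$. Since
$\omega^r=(r\,v_1v_2/x_{12}+\tilde\omega)\,\tilde\omega^{r-1}$, the
coefficients of $\omega^r$ and of $\tilde\omega^{r-1}$ generate the same
ideal. We may therefore use the Pfaffians of degree $r-1$ in $\tilde x$ as
generators. The other coordinates only tensor $M$ and $U^1$ with their ring
of functions, and do not change the polynomial.
\end{proof}

\section{An upper bound from a first-order identity}\label{sec:upper}
We filter $\D_X[s]\delta$ modulo $U^1$ so that each step is killed by the
linear factor of one label.

\subsection{The graph relations}
Following \cite{CZ}, put $F_{ab}=R_{ab}-sx_{ab}$. Let $W_0=\C\delta$ and
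$W_{k+1}=\sum_{a<b}F_{ab}W_k$. The next lemma is
\cite[Proposition~3.4 and Remark~3.7]{CZ}.

\begin{lemma}\label{lem:relations}
For $0\le k\le r$, the space $W_k$ has weight $k$ and
$P_{r-k}W_k\subseteq U^1$. If $r=m$, then $W_1=0$.
\end{lemma}
\begin{proof}
As a derivation of $S[y]$, the operator $F_{ab}$ sends $y_J\Pf_I$ to
$-y_J\Pf_{abI}$, by \eqref{eq:border}. Hence
$F_{ab}\delta=-\sum_Jy_J\Pf_{abJ}\,\delta$, which is zero if $r=m$. By the
Leibniz rule and induction, $W_k$ lies in the span of the elements
$y^\alpha\Pi\,\delta$, where $\Pi$ is a product of $|\alpha|$ Pfaffians of
total degree $r|\alpha|+k$. These have weight $k$.
Lemma~\ref{lem:balance} gives $P_{r-k}\Pi\subseteq P_r^{|\alpha|+1}$, and
\eqref{eq:Un} finishes the proof.
\end{proof}

\subsection{The identity and the bound}
\begin{lemma}\label{lem:key}
If $I$ is a subset of size $2i$, then in $\D_X[s]$
\begin{equation}\label{eq:key}
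 \Pf_I\cdot(E-is+\nu_i)
 =\sum_{a<b}\partial_{ab}\circ\Pf_{abI}
 +\sum_{a<b}\frac{\partial\Pf_I}{\partial x_{ab}}\,F_{ab}.
\end{equation}
\end{lemma}
\begin{proof}
The symmetry \eqref{eq:symmetry}, followed by \eqref{eq:border}, gives an
equality of vector fields
\[
 \sum_{a<b}\frac{\partial\Pf_I}{\partial x_{ab}}\,R_{ab}
 =\sum_{c<d}R_{cd}(\Pf_I)\,\partial_{cd}
 =\Pf_I\cdot E-\sum_{c<d}\Pf_{cdI}\,\partial_{cd}.
\]
By Euler's formula, the second sum in \eqref{eq:key} is thus
$\Pf_I\cdot(E-is)-\sum_{a<b}\Pf_{abI}\partial_{ab}$. The derivative of
$\Pf_{abI}$ in $x_{ab}$ is $\Pf_I$ for the $\nu_i$ pairs disjoint from $I$,
and is zero for the others. So the first sum is
$\sum_{a<b}\Pf_{abI}\partial_{ab}+\nu_i\Pf_I$.
\end{proof}

\begin{proposition}\label{prop:upper}
The polynomial $b_{N,r}(s)$ divides the product of
$(r-i)s+\nu_i+u$ over all labels $(i,u)$. If $r=m$, it divides the product
over the labels with $u=0$.
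\end{proposition}
\begin{proof}
For $i,u\ge0$ with $i+u\le r$, put
\[
 L_{i,u}=U^1+\D_X[s]\,P_iW_u+\D_X[s]\,W_{u+1}.
\]
On $W_u$ we have $E=rs+u$. Applying \eqref{eq:key} to $W_u$ therefore gives,
for every label,
\[
 \bigl((r-i)s+\nu_i+u\bigr)L_{i,u}\subseteq L_{i+1,u}.
\]
We have $L_{0,u}=U^1+\D_X[s]W_u$. By Lemma~\ref{lem:relations},
$L_{r-u,u}=L_{0,u+1}$ for $u<r$, and $L_{0,r}=U^1$. Applied in succession,
the factors thus carry $\delta\in L_{0,0}$ into $U^1$. If $r=m$, then
$L_{0,1}=U^1$, so the factors with $u=0$ suffice.
\end{proof}

\section{Integral multiplicities by integrating out a column}\label{sec:integral}
We show that $b_{N,r}$ has at least $r$ integral roots. Write $\E$ for
expectation with respect to independent standard complex Gaussian variables,
each of density $\pi^{-1}e^{-|x|^2}$. Fix $r$. For $\psi\in\C[x,\bar x]$ and
$\re\lambda>0$, set
\[
 q_N=\sum_J|f_J|^2,\qquad Z_N(\psi;\lambda)=\E\bigl(\psi\,q_N^\lambda\bigr).
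\]
We abbreviate $[\lambda]_j=\lambda(\lambda-1)\cdots(\lambda-j+1)$.

\subsection{Poles and integral roots}
The first lemma is Bernstein's continuation argument \cite{Bernstein}. A
version for ideals is derived from the hypersurface case in
\cite[Lemma~4.6]{CZ}. It also follows directly from \eqref{eq:equation}.

\begin{lemma}\label{lem:poles}
The function $Z_N(\psi;\lambda)$ extends meromorphically to $\C$. Its pole
order at an integer is at most the number of integral roots of $b_{N,r}$,
counted with multiplicity.
\end{lemma}
\begin{proof}
At a point $x^0$ with $q_N(x^0)>0$, use \eqref{eq:equation} with
$\Phi(t)=\bigl(\sum_Jt_J\overline{f_J(x^0)}\bigr)^\lambda$. Holomorphic
derivatives treat $\bar f$ as a constant, so wherever $q_N>0$ we get
\[
 \prod_{j=0}^{n-1}b_{N,r}(\lambda+j)\cdot q_N^\lambda
 =\sum_{\alpha,\beta}[\lambda]_{|\alpha|}\,
 A_{\alpha\beta}\bigl(f^\beta\bar f^\alpha q_N^{\lambda-|\alpha|}\bigr).
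\]
For $\re\lambda\gg0$ these functions, extended by zero, are differentiable
everywhere to the order required. Integration by parts then gives
\[
 \prod_{j=0}^{n-1}b_{N,r}(\lambda+j)\cdot Z_N(\psi;\lambda)
 =\sum_{\alpha,\beta}[\lambda]_{|\alpha|}\,
 \E\bigl(\psi_{\alpha\beta}f^\beta\bar f^\alpha q_N^{\lambda-|\alpha|}\bigr)
\]
with polynomials $\psi_{\alpha\beta}\in\C[x,\bar x]$. Since
$|f^\beta\bar f^\alpha|\le q_N^{|\alpha|+n/2}$, the right side is holomorphic
for $\re\lambda>-n/2$. As $n$ is arbitrary, both assertions follow.
\end{proof}

\subsection{Passing from one matrix size to the next}
\begin{lemma}\label{lem:gauss}
Let $H$ be a positive semidefinite Hermitian $n\times n$ matrix, and write
$\det(1+TH)=\sum_jh_jT^j$. For $c\ge0$, $\re\lambda>n$, and a standard
Gaussian vector $z\in\C^n$,
\[
 c^\lambda=\sum_{j=0}^n(-1)^j[\lambda]_j\,h_j\,
 \E\bigl((c+z^*Hz)^{\lambda-j}\bigr).
\]
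\end{lemma}
\begin{proof}
By unitary invariance we may take
$H=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$. The variables $|z_l|^2$ are
independent, with density $e^{-u}$ on $[0,\infty)$. If $\kappa\ge0$ and
$\phi$ is a $C^1$ function on $[0,\infty)$ with $\phi'$ of polynomial growth,
integration by parts gives
\[
 \phi(c)=\int_0^\infty(\phi-\kappa\phi')(c+\kappa u)\,e^{-u}\,du .
\]
Using this once for each $\kappa_l$, we find
$\phi(c)=\sum_j(-1)^jh_j\,\E\,\phi^{(j)}(c+z^*Hz)$ for $\phi(c)=c^\lambda$.
\end{proof}

\begin{proposition}\label{prop:integral}
For every $N\ge2r$, the polynomial $b_{N,r}$ has at least $r$ integral roots,
counted with multiplicity.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:poles}, it is enough to find $\psi$ such that
$Z_N(\psi;\lambda)$ has a pole of order at least $r$ at some integer. We use
induction on $N$. Split the matrix into its leading block $X'$ of size $N-1$
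and the column $z=(x_{aN})_{a<N}$.

For $N=2r$ we use a classical moment, computed in the same way in
\cite[Proposition~6.5]{CZ}. Let $G_r(\lambda)=\E|\Pf_{1\cdots2r}|^{2\lambda}$.
For a unitary matrix $Q$, the substitution $(X',z)\mapsto(QX'Q^t,Qz)$
preserves $|\Pf_{1\cdots2r}|$ and the law of $X'$. The mean over $X'$ thus
depends only on $\|z\|$. For $z=(0,\dots,0,\|z\|)$ the Pfaffian is
$\|z\|\Pf_{1\cdots2r-2}$. Hence
\[
 G_r(\lambda)=\E\|z\|^{2\lambda}\cdot G_{r-1}(\lambda)
 =\frac{\Gamma(\lambda+2r-1)}{\Gamma(2r-1)}\,G_{r-1}(\lambda)
 =\prod_{j=1}^r\frac{\Gamma(\lambda+2j-1)}{\Gamma(2j-1)} .
\]
So $Z_{2r}(1;\lambda)=G_r(\lambda)$ has a pole of order $r$ at $1-2r$.

Now let $N>2r$. The $f_J$ with $N\in J$ are linear forms in $z$. Therefore
$q_N=q_{N-1}+z^*Hz$, where $H$ is positive semidefinite and its entries are
polynomials in $X'$ and $\overline{X'}$. The $h_j$ are then such polynomials
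too. Apply Lemma~\ref{lem:gauss} with $c=q_{N-1}$, multiply by a polynomial
$\psi(X',\overline{X'})$, and average over $X'$:
\begin{equation}\label{eq:descent}
 Z_{N-1}(\psi;\lambda)=\sum_{j=0}^{N-1}(-1)^j[\lambda]_j\,Z_N(\psi h_j;\lambda-j).
\end{equation}
This persists under meromorphic continuation. For a suitable $\psi$, the left
side has a pole of order at least $r$ at an integer. The same is then true of
one of the functions $Z_N(\psi h_j;\,\cdot\,)$.
\end{proof}

\begin{remark}
Matrices of size $N-1$ form the fixed locus of the $\C^*$-action that scales
$z$. Formula \eqref{eq:descent} was suggested by the compatibility of
hyperbolic localization with nearby cycles \cite{Richarz}, which the proof
does not use. For hypersurfaces, the relation between pole orders, monodromy,
and root multiplicities is studied in \cite{LY}.
\end{remark}

\section{Simplicity of the nonintegral roots}\label{sec:simple}
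From a repeated nonintegral root we construct a nonzero $\D$-module, and
show that it contradicts the following general lemma.

\subsection{A Koszul homotopy}
The proof combines two familiar devices: the countable-dimension argument of
Amitsur \cite{Amitsur} and the homotopy formula for an Euler field.

\begin{lemma}\label{lem:koszul}
Let $\cN\ne0$ be a finitely generated module over the Weyl algebra of $\C^n$.
There is a point $p\in\C^n$ with the following properties.
\begin{enumerate}
\item[(a)] Every polynomial function acting locally nilpotently on $\cN$
vanishes at $p$.
\item[(b)] Let $z_1,\dots,z_n$ be any affine coordinates centered at $p$, and
let $\xi=\sum_lk_lz_l\partial_{z_l}$ with $k_l\in\Z$. Then $\xi+k$ fails to
be bijective on $\cN$ for some $k\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T$ is an operator on a nonzero complex vector space of at most countable
dimension, then $T-c$ fails to be bijective for some $c\in\C$. Otherwise the
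space would be a vector space over the rational function field $\C(T)$, whose
dimension over $\C$ is uncountable.

Let $u_1,\dots,u_n$ be the standard coordinates. We choose $p_1,\dots,p_n$
successively so that the Koszul complex of $u_1-p_1,\dots,u_j-p_j$ on $\cN$
has nonzero homology. This holds for $j=0$. The next complex is the cone of
$u_{j+1}-p_{j+1}$, so it suffices to apply the preceding observation to the
action of $u_{j+1}$ on the total homology. The last homology is
$\operatorname{Tor}^{\C[u]}_\bullet(\C_p,\cN)\ne0$, where $\C_p$ is the
residue field at $p$. A polynomial acts on it by its value at $p$, which
proves (a).

In the coordinates of (b), the same Tor is the homology of
$\cN\otimes\bigwedge\C^n$ with differential $\mathsf d=\sum_lz_l\iota_l$.
Let $\varepsilon_l$ be exterior multiplication by the $l$th basis vector, and
put $\mathsf h=\sum_lk_l\partial_{z_l}\varepsilon_l$. Then
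\[
 \mathsf d\mathsf h+\mathsf h\mathsf d=\xi+\sum_lk_l\varepsilon_l\iota_l ,
\]
which acts on the summand $\cN\otimes e_I$ as $\xi+\sum_{l\in I}k_l$. If all
these operators were bijective, an automorphism of the complex would be
null-homotopic, and the homology would vanish.
\end{proof}

\subsection{Forms with a linear factor}
Since $\D$ is graded by $t$-degree, it acts on
$\bigoplus_{n\in\Z}U^n/U^{n+1}$. Let $\bar\delta\in U^0/U^1$ be the class of
$\delta$. Regard the $t_J$ as the coordinates of a form $\tau=\sum_Jt_Je_J$,
and put
\[
 \Sigma=\{\eta\in{\textstyle\bigwedge^{2r}}\C^N:
 v\wedge\eta=0\text{ for some }0\ne v\in\C^N\}.
\]
This set is Zariski closed, being defined by a rank condition on
$v\mapsto v\wedge\eta$. The same condition singles out the bad points in
\cite[Appendix~A]{CZ}.

\begin{lemma}\label{lem:support}
Suppose $h\in\C[t]$ vanishes on $\Sigma$, and $B\in\C[s]$ vanishes at every
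root of $b_{N,r}$. Then a power of $h$ kills $B(s)\bar\delta$.
\end{lemma}
\begin{proof}
Let $G(x,t)$ be a coefficient of one of the forms $v_a\wedge\tau$. It is
linear in $t$. Because $v_a\,\omega^r/r!=\iota_a\omega^{r+1}/(r+1)!$, we have
$G(x,f)\in P_{r+1}$. Lemma~\ref{lem:balance} gives
$P_0P_{r+1}^{\,r}\subseteq P_r^{\,r+1}$. Hence
$G^r\delta=G(x,f)^r\delta\in U^{r+1}$, which means $G^r\bar\delta=0$.

The $v_a$ are the rows of the matrix. So at a common zero of all the $G$,
either $x=0$ or $\tau\in\Sigma$, and in both cases every $x_{ab}h$ vanishes.
By the Nullstellensatz there is $n$ with $x_{ab}^nh^n\bar\delta=0$ for all
$a,b$. For large $l$, the element $h^n\bar\delta$ is therefore killed by
\[
 \sum_{|\gamma|=l}\frac{l!}{\gamma!}\,\partial^\gamma x^\gamma
 =\prod_{j=0}^{l-1}(E+\nu_0+j).
\]
This identity follows by induction from $\sum\partial_{ab}x_{ab}=E+\nu_0$ and
$Ex_{ab}=x_{ab}(E+1)$. Thus the minimal polynomial of $E/r$ on the vector
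$h^n\bar\delta$ is squarefree. On the other hand,
\[
 \phi(E/r)\,h^n\bar\delta=h^n\phi(s)\bar\delta\qquad(\phi\in\C[s]),
\]
so this minimal polynomial divides $b_{N,r}$. It consequently divides $B$,
and $h^nB(s)\bar\delta=0$.
\end{proof}

\begin{proposition}\label{prop:simple}
The polynomial $b_{N,r}$ has no repeated nonintegral root.
\end{proposition}
\begin{proof}
We use induction on $r$, starting from $b_{N,0}=1$. Suppose that
$(s+\rho)^2$ divides $b_{N,r}$ with $\rho\notin\Z$. Put
\[
 B(s)=\frac{b_{N,r}(s)}{s+\rho},\qquad w=B(s)\bar\delta,\qquad \cN=\D w .
\]
Then $w\ne0$ and $sw=-\rho w$.

By Lemma~\ref{lem:slice} and the induction hypothesis, $b_{N-2,r-1}$ divides
$B$, so a power of each $x_{ab}$ kills $w$. Since $-\rho$ is a repeated root,
$B$ still vanishes at every root of $b_{N,r}$. By Lemma~\ref{lem:support}, a
power of each equation of $\Sigma$ also kills $w$. All these functions act
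locally nilpotently on $\cN$: if $h^nw=0$ and $A\in\D$ has order $l$, then
$h^{n+l}Aw=0$. The point supplied by Lemma~\ref{lem:koszul} is therefore
$p=(0,\eta)$ with $\eta\in\Sigma$.

A change of basis of $\C^N$ induces linear changes of $x$ and $t$, and the
dual change of $y$. It preserves the expressions for $s$ and for
$g=\langle y,\omega^r/r!\rangle$. We may thus assume $e_1\wedge\eta=0$, that
is, $t_J(\eta)=0$ whenever $1\notin J$. In the coordinates $x_{ab}$ and
$t_J-t_J(\eta)$, the vector field
\[
 \xi=\sum_{c>1}x_{1c}\partial_{1c}-\sum_{J\not\ni1}t_J\partial_{t_J}
\]
has the form required in Lemma~\ref{lem:koszul}(b). The Pfaffian $f_J$ is
linear in the first row if $1\in J$, and does not involve that row otherwise.
With $\kappa=\binom{N-1}{2r}$, this gives
\[
 \xi\delta=\Bigl(\sum_{J\ni1}y_Jf_J+\sum_{J\not\ni1}(1+y_Jf_J)\Bigr)\delta
 =(s+\kappa)\delta .
\]
As $\xi$ commutes with $s$, we get $\xi w=(\kappa-\rho)w$. Each monomial of
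$\D$ is an eigenvector of $[\xi,\,\cdot\,]$ with an integer eigenvalue. Hence
$\xi$ is diagonalizable on $\cN$, with eigenvalues in $-\rho+\Z$. Every
$\xi+k$ with $k\in\Z$ is then bijective, contrary to
Lemma~\ref{lem:koszul}(b).
\end{proof}

\section{Occurrence of the roots and the main formula}\label{sec:roots}
\subsection{Transposing the functional equation}
\begin{proposition}\label{prop:roots}
If $r<m$, then $b_{N,r}(-\rho)=0$ for all $\rho\in R_{N,r}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:slice}, $b_{N-2i,r-i}$ divides $b_{N,r}$, and the pair
$(N-2i,r-i)$ is again nonmaximal. It is therefore enough to treat the labels
$(0,u)$ with $0\le u<r$.

Choose $0\ne\Pi\in P_{r+1}$. Since $1+(r-1)(r+1)=r^2$,
Lemma~\ref{lem:balance} gives $x_{ab}\Pi^{r-1}\in P_r^{\,r}$. The field
$\C(f)$ thus contains all ratios $x_{ab}/x_{12}$, and hence also
$x_{12}^r=f_J(x)/f_J(x/x_{12})$. So $\C(x)$ is algebraic over $\C(f)$. Number
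the generators so that $f_1,\dots,f_{\nu_0}$ is a transcendence basis of
$\C(x)$.

Let $\nabla_j=\partial/\partial f_j$, for $1\le j\le\nu_0$, be the
corresponding commuting derivations of $\C(x)$. The monomials $\nabla^\alpha$
form a $\C(x)$-basis of the ring of differential operators with rational
coefficients. Such an operator is determined by its values on the monomials
in $f_1,\dots,f_{\nu_0}$. Taking $n=1$ in \eqref{eq:equation}, and letting
$\Phi$ run through the monomials in $t_1,\dots,t_{\nu_0}$, we obtain
\[
 b_{N,r}(E/r)=\sum_{\alpha,\beta}A_{\alpha\beta}\,f^\beta\,\nabla^\alpha ,
\]
where only those $\alpha$ supported on the first $\nu_0$ indices are kept.

Apply the anti-automorphism $A\mapsto A^{\mathsf t}$ that fixes $\C(x)$ and
sends $\partial_{ab}$ to $-\partial_{ab}$. It sends $E$ to $-E-\nu_0$.
Evaluation on $x_{12}^u$ gives
\[
 b_{N,r}\Bigl(-\frac{\nu_0+u}{r}\Bigr)x_{12}^u
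 =\sum_{\alpha,\beta}(f^\beta\nabla^\alpha)^{\mathsf t}
 \bigl(A_{\alpha\beta}^{\mathsf t}\,x_{12}^u\bigr).
\]
Each $A_{\alpha\beta}^{\mathsf t}\,x_{12}^u$ is a homogeneous polynomial of
degree $u-r<0$, hence zero.
\end{proof}

\subsection{Proof of the formula}\label{subsec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r<m$. By Propositions~\ref{prop:upper} and~\ref{prop:roots}, the set of
roots is $-R_{N,r}$. The nonintegral ones are simple by
Proposition~\ref{prop:simple}. For each $i$, exactly one label $(i,u)$ has an
integral value, namely $\lceil\nu_i/(r-i)\rceil$. The product in
Proposition~\ref{prop:upper} thus has exactly $r$ integral roots with
multiplicity. Its divisor $b_{N,r}$ has at least $r$ by
Proposition~\ref{prop:integral}, so it has all of them. This proves
\eqref{eq:main}.

Let $r=m$. The label $(i,0)$ has value $2(m-i)-1+2\epsilon$, so
Proposition~\ref{prop:upper} shows that $b_{N,m}$ divides the right side of
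\eqref{eq:maximal}. By Proposition~\ref{prop:integral} its degree is at least
$m$, and the two monic polynomials are equal.
\end{proof}

\phantomsection
\end{document}
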